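```latex
\documentclass[12pt]{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{corollarynn}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\cA}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\lef}{\mathbf{L}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Spc}{\mathrm{Sp}}
\newcommand{\HSp}{\mathrm{HSp}}
\newcommand{\spc}{\mathrm{sp}}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\epsilon}
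\newcommand{\ti}[1]{\tilde{#1}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\begin{document}

\title{On the realization of Hodge spectra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which fractional Laurent polynomials are, up to
suspension, Hodge spectra of hypersurface singularities. The answer
consists of two trace conditions and of arithmetic conditions of
Stickelberger type on the moments of order at most two. Without
suspension, we show that the nonnegativity coming from multiplier
ideals is the only restriction on the non-integral part of the
spectrum in a bounded range.
\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be the germ at a point $x$ of a nonzero regular function on
a nonsingular complex variety, with $f(x)=0$. Its Hodge spectrum
\cite{St89} is a finite sum
$$\Spc(f)=\sum_{\al}n_\al(f)\,t^\al$$
with integer coefficients and positive rational exponents. It records
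the Hodge filtration on each monodromy eigenspace of the cohomology of
the Milnor fiber. If the singularity is not isolated, the $n_\al(f)$
are alternating sums and can have either sign.

The beginning of the spectrum belongs to birational geometry. Let $D$
be the divisor of $f$ and let $\JJ$ denote multiplier ideals. Budur
\cite{Bu} proved that for $0<\al\le 1$ the number $n_\al(f)$ equals
the inner jump multiplicity
$$n_{\al,x}(D)=\dim\JJ\big(f^{(1-\eps)\al}\big)\big/
\JJ\big(f^{(1-\eps)\al}\cdot\mathfrak m_x^{\delta}\big),
\qquad 0<\eps\ll\delta\ll1 .$$
In particular it is nonnegative, as M. Saito had shown in \cite{Sa93}.

What else does a spectrum have to satisfy? The monodromy is defined
over $\QQ$, and its Lefschetz number vanishes at a singular point
\cite{AC}. There are formulas for special classes, such as hyperplane
arrangements \cite{BS}, and for isolated singularities inequalities
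have been much studied (see \cite{EF}, \cite{BKL}). The relations
among the Hodge numbers of K\"ahler manifolds were determined in
\cite{KS}. We consider the realization problem for spectra of
arbitrary hypersurface singularities, in any number of variables.

Our first result is a converse to the nonnegativity theorem.

\begin{theoremA}
Let $k$ be a positive integer. For every non-integral rational number
$\al\in(0,k)$ let an integer $n_\al$ be given, almost all of them
zero. There is a germ $f$ with $n_\al(f)=n_\al$ for all these $\al$
if and only if $n_\al\ge0$ for all $\al<1$. One can take $f$ to be a
homogeneous polynomial.
\end{theoremA}

The spectrum as a whole is less free. Let $P=\sum n_\al t^\al$ be a
fractional Laurent polynomial with integer coefficients. For
$\theta\in\QQ/\ZZ$ and $j\ge 0$ define its moments and traces by
$$m_j(\theta)=\sum_{\al\equiv\theta}n_\al\binom{\fl{\al}}{j},
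\qquad\qquad \tau_j(P)=\sum_\al n_\al\, e^{2\pi i j\al}.$$
Write $\{\theta\}\in[0,1)$ for the fractional part. For $d\ge3$ let
$X_d$ be the set of elements of order exactly $d$ in $\QQ/\ZZ$. A
{\it Stickelberger function} on $X_d$ is an integer-valued function
of the form
$$\theta\longmapsto\sum_{a=1}^{d-1}b_a\{a\theta\},\qquad b_a\in\ZZ .$$
These functions form a group $S_d$, which is the Stickelberger ideal
of the $d$-th cyclotomic field in different notation (see
\cite{Si78}).

Adding the squares of two new variables to $f$ multiplies $\Spc(f)$
by $t$. The main result describes all spectra up to this operation.

\begin{theoremB}
For a nonzero fractional Laurent polynomial $P$ with integer
coefficients, the following are equivalent.
\begin{enumerate}
\item For some $k\in\ZZ$, $t^kP$ is the spectrum of a germ.
\item For all large $k\in\ZZ$, $t^kP$ is the spectrum of a weighted
homogeneous polynomial.
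\item $P$ satisfies the two conditions
\begin{enumerate}
\item[(a)] $\tau_1(P)$ and $\tau_2(P)$ belong to $\{1,-1\}$;
\item[(b)] on every $X_d$, $d\ge3$, the function $m_0(\theta)$ is
constant, and $m_1(\theta)$ and $m_2(\theta)-m_2(-\theta)$ are
Stickelberger functions.
\end{enumerate}
\end{enumerate}
\end{theoremB}

\begin{corollarynn}\
\begin{enumerate}
\item Every finitely supported function $\QQ\cap(0,1)\to\ZZ_{\ge0}$
is of the form $\al\mapsto n_{\al,x}(D)$ for an effective divisor
$D$ on an affine space.
\item For every fractional Laurent polynomial $Q$ with integer
coefficients, $t^k\big(1+(t-1)^3Q\big)$ is a spectrum for large $k$.
\item Let $p>3$ be a prime, $p\equiv3\pmod4$, and let $h$ be the
class number of $\QQ(\sqrt{-p})$. For every germ $f$,
$$\sum_{\al}\Big(\frac{p\al}{p}\Big)\,\fl{\al}\,n_\al(f)\equiv0\pmod h,$$
where $\al$ runs over the rational numbers with denominator $p$ and
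the first factor is the Legendre symbol.
\end{enumerate}
\end{corollarynn}

These results stop short of a classification without suspension.
Theorem A says nothing about integral exponents, and the conditions
of the two theorems together are not sufficient (see the end of
Section \ref{main}). The singularities we construct are not isolated,
and those of Theorem A need not be reduced.

Theorem A is proved with abelian covers of products of punctured
lines. The necessity in Theorem B follows from work of Denef and
Loeser and from Riemann--Roch. The computation of the first moment is
familiar from the Gross--Deligne conjecture \cite{MR}, \cite{Fr}, and
formulas for the first two moments on a resolution appear in
\cite{BKL}. The sufficiency has two ingredients. One is a description
of all motivic vanishing cycles of weighted homogeneous polynomials,
up to powers of the Lefschetz class (Theorem \ref{motivic}). The other
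is a theorem of Washington on Bernoulli numbers, which is the reason
why moments of order three and higher are unrestricted.

Section \ref{spectrum} reviews the spectrum, and Section \ref{covers}
computes it for abelian covers. Section \ref{inner} proves Theorem A.
Section \ref{cones} treats motivic vanishing cycles. Section
\ref{main} proves Theorem B and the Corollary, using two arithmetic
lemmas which are postponed to Section \ref{stick}.

Varieties are complex, reduced and quasi-projective, and may be
reducible.

\section{The Hodge Spectrum}\label{spectrum}

We fix conventions and express the spectrum of a weighted homogeneous
polynomial in terms of two of its fibers.

Let $H$ be a mixed Hodge structure with an automorphism of finite
order, and let $H_\theta$ be the eigenspace for $e^{2\pi i\theta}$.
Put
$$\HSp(H)=\sum_{p,\theta}\dim\Gr_F^pH_\theta\cdot t^{p+\{\theta\}}.$$
Let $\iota$ be the involution $t^\al\mapsto t^{-\al}$.

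\begin{definition}
Let $f$ be a germ in $n$ variables with Milnor fiber $M$. Its {\it
Hodge spectrum} is
$$\Spc(f)=(-1)^{n-1}t^n\,\iota\Big(\sum_i(-1)^i\HSp(\ti H^i(M,\CC))\Big),$$
where the automorphism is the semisimple part of the monodromy.
\end{definition}

This is the normalization of \cite{Bu}. A smooth germ has spectrum
zero. Adding a variable on which $f$ does not depend multiplies the
spectrum by $-t$.

Let $K$ be the Grothendieck group of pairs $(Y,T)$, where $Y$ is a
variety and $T$ is an automorphism of finite order (see \cite{Lo}).
Besides the scissor relations we impose $[V]=[Y\times\cA^r]$ for every
equivariant affine bundle $V\to Y$ of rank $r$, with trivial action
on $\cA^r$. The group $K$ is a module over the Grothendieck ring
$K_0(\mathrm{Var})$, and we write $\lef=[\cA^1]$. If $V\to Y$ is a
$\Gm$-torsor and $T$ commutes with $\Gm$, the associated line bundle
gives
\begin{equation}\label{torsor}
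[V]=(\lef-1)[Y].
\end{equation}
We let $T$ act on cohomology by $(T^{-1})^*$, as a geometric monodromy
does. Then
$$\spc(Y)=\sum_i(-1)^i\HSp(H^i_c(Y,\CC))$$
defines an additive map on $K$, with $\spc(\lef y)=t\,\spc(y)$.

\begin{theorem}[Denef and Loeser]\label{DL}
Let $f$ be a germ at $x$ with Milnor fiber $M$.
\begin{enumerate}
\item {\rm(\cite{DL98}, \cite{DL01})} There is $y\in K$ with
$\sum_i(-1)^i\HSp(H^i(M,\CC))=\spc(y)$.
\item {\rm(\cite{DL02})} For $j\ge1$, the Lefschetz number $\Lambda_j$
of the $j$-th power of the monodromy is the Euler characteristic of
the variety of $j$-jets $\gamma(s)$ at $x$ with
$f(\gamma(s))\equiv s^j\pmod{s^{j+1}}$.
\item {\rm(\cite{DL99})} If $z$ is a new variable,
$\Spc(f+z^2)=t^{1/2}\Spc(f)$.
\end{enumerate}
\end{theorem}

Give the coordinates of $\cA^n$ positive rational weights $w_j$, and
let $T$ multiply the $j$-th coordinate by $e^{2\pi iw_j}$. Let
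$Z\subset\cA^n$ be defined by weighted homogeneous equations, and let
$g$ be weighted homogeneous of weight one. Define
$$e(Z,g)=[Z\cap\{g=0\}]-[Z\cap\{g=1\}]\in K,\qquad e(g)=e(\cA^n,g).$$
Up to sign, $e(g)$ is the total motivic vanishing cycle of $g$
\cite{NP}. We only need its Hodge realization.

\begin{proposition}\label{wh}
Let $f\ne0$ be weighted homogeneous of weight one on $\cA^n$, and let
$F=\{f=1\}$. Then $\Spc(f)=(-1)^n\spc(e(f))$. The terms of $\Spc(f)$
with non-integral exponent are those of $(-1)^{n-1}\spc(F)$.
\end{proposition}

\begin{proof}
We use the standard identification of $H^*(M)$ with $H^*(F)$.
Restriction from the global nearby fiber to $M$ is a morphism of mixed
Hodge structures, and it is an isomorphism because the weights are
positive. Over $\Gm$ the family $f$ becomes constant after a cyclic
base change. So the limit mixed Hodge structure is that of $F$, and
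the monodromy is induced by $T$.

Write $\spc(F)=A+A'$, where $A$ collects the integral exponents.
Poincar\'e duality pairs $\Gr^p_FH^i(F)_\theta$ with
$\Gr_F^{n-1-p}H_c^{2n-2-i}(F)_{-\theta}$. The exponent
$n-p-\{\theta\}$ equals $(n-1-p)+\{-\theta\}$ if $\theta\ne0$, and
$(n-1-p)+1$ if $\theta=0$. Hence
$$\Spc(f)=(-1)^{n-1}(tA+A'-t^n).$$
The variety $\{f\ne0\}$ is the quotient of $\Gm\times F$ by a cyclic
group acting by translations on $\Gm$ and through $T$ on $F$. On the
cohomology of $\{f\neq0\}$ the action of $T$ is trivial, since it
extends to a connected group. Thus $\spc(\{f=0\})=t^n-(t-1)A$, and
$\spc(e(f))=t^n-tA-A'$.
\end{proof}

\begin{lemma}\label{germ}
Let $V\subset\cA^N$ be the complement of a hypersurface, and let
$\ti V\to V$ be a cyclic \'etale cover with generator $T$. There is a
homogeneous polynomial $f$ such that $\Spc(f)$ and
$(-1)^N(1-t)\spc(\ti V)$ have the same terms with non-integral
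exponent.
\end{lemma}

\begin{proof}
Let $d$ be the degree of the cover. Since $\mathrm{Pic}(V)=0$, we can
write $\ti V=\{w^dh=1\}$ with $h$ a unit on $V$, where $T$ multiplies
$w$ by $e^{2\pi i/d}$. After multiplication by a $d$-th power, $h$ is
a polynomial with zero set $\cA^N\setminus V$. Let $E>\deg h$ be a
multiple of $d$, and put
$$f(x_0,x,z)=z^dx_0^E\,h(x/x_0).$$
The functions $x_0$, $x/x_0$ and $w=zx_0^{E/d}$ identify $\{f=1\}$
with $\Gm\times\ti V$. The scalar $e^{2\pi i/(E+d)}$ acts on it by a
translation of $\Gm$ and by $T$ on $\ti V$. By (\ref{torsor}),
$[\{f=1\}]=(\lef-1)[\ti V]$. Apply Proposition \ref{wh} with $n=N+2$.
\end{proof}

\section{The Hodge Spectrum of an Abelian Cover}\label{covers}

In this section we compute $\spc$ for abelian covers and derive
condition (b).

Let $U$ be a nonsingular connected variety, with a nonsingular
projective compactification $\bar U$ whose boundary $D=\sum D_i$ has
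simple normal crossings. A homomorphism from a finite abelian group
$G$ to $H^1(U,\QQ/\ZZ)$ determines an \'etale cover $Y_G\to U$ with
group dual to $G$. It is connected if the homomorphism is injective.
Let $\sigma_i(g)\in\QQ/\ZZ$ be the value of $g\in G$ on a small loop
around $D_i$; we call it the {\it exponent} of $g$ along $D_i$. The
cohomology of $Y_G$ is a sum of eigenspaces indexed by $G$. Put
$$P_g(t)=\sum_{i,p}(-1)^i\dim\Gr^p_FH^i_c(Y_G,\CC)_g\cdot t^p .$$
The following is the Serre dual of the usual description of the Hodge
filtration for a local system of finite order (see \cite{EV},
\S\S2--3). It also fixes our choice between the labels $g$ and $-g$.

\begin{theorem}\label{EV}
There is a line bundle $\LL_g$ on $\bar U$, numerically equivalent to
$\sum\{\sigma_i(g)\}D_i$, such that
$$P_g(t)=\sum_p(-t)^p\,
\chi\big(\bar U,\Omega^p_{\bar U}(\log D)(-D)\otimes\LL_g\big).$$
\end{theorem}

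For a homomorphism $\theta:G\to\QQ/\ZZ$, let $T$ be the deck
transformation which acts on the $g$-eigenspace by
$e^{2\pi i\theta(g)}$. Then
\begin{equation}\label{sum}
\spc(Y_G,T)=\sum_{g\in G}t^{\{\theta(g)\}}P_g(t).
\end{equation}
By the K\"unneth formula, $P_g$ is multiplicative when $U$ is a
product.

Our basic example is $B=\PP^1\setminus\{0,1,\infty\}$. For
$a,b\in\QQ/\ZZ$ define the {\it carry}
$$c(a,b)=\{a\}+\{b\}-\{a+b\}\in\{0,1\}.$$
Let $g$ have exponents $a$, $b$, $-a-b$ at $0$, $\infty$, $1$. By
Riemann--Roch, $P_g=-1-(\deg\LL_g-1)(t-1)$. We denote this polynomial
by $\beta(a,b)$. Thus
\begin{equation}\label{beta}
\beta(a,b)=-1-\big(c(a,b)-\delta\big)(t-1),
\end{equation}
where $\delta=1$ if $a+b=0$ and $\delta=0$ otherwise. In the latter
case $\beta(a,b)=-t^{c(a,b)}$.

Let $R$ be the group of fractional Laurent polynomials satisfying
condition (b) of Theorem B.

\begin{proposition}\label{nec}
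The group $R$ is stable under $\iota$ and under multiplication by
$t^{\pm1}$. It contains $\spc(K)$, and it contains the spectrum of
every germ.
\end{proposition}

\begin{proof}
Write $P=\sum_\theta t^{\{\theta\}}P_\theta$ with
$P_\theta\in\ZZ[t,t^{-1}]$. Then $m_j(\theta)$ is the $j$-th Taylor
coefficient of $P_\theta$ at $t=1$. The group $S_d$ is stable under
$\theta\mapsto-\theta$, and it contains $1=\{\theta\}+\{-\theta\}$.
Multiplying $P_\theta$ by $t^{\pm1}$, or substituting $t^{-1}$ for
$t$, replaces $m_j$ by $\pm m_j$ plus an integer combination of lower
moments. These operations preserve (b). The first claim follows, since
$(\iota P)_\theta(t)=t^{-1}P_{-\theta}(t^{-1})$ for $\theta\ne0$.

By stratification, $K$ is generated by cyclic \'etale covers of
nonsingular connected varieties $U$. So we may use (\ref{sum}) with
$G$ a subgroup of $\QQ/\ZZ$ and $\theta$ the inclusion. Fix $d\ge3$.
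We may assume that $X_d\subset G$, as otherwise all moments vanish on
$X_d$. There are integers $a_i$ with $\sigma_i(\theta)=a_i\theta$.
For $\theta\in X_d$ this gives two facts. First, the degree of
$\LL_\theta$ on any integral $1$-cycle is a Stickelberger function of
$\theta$. Second, the numerical class $\Delta=\LL_\theta+\LL_{-\theta}$
does not depend on $\theta$.

Let $r=\dim U$, and let $x_1,\dots,x_r$ be the $K$-theoretic roots of
$\Omega^1(\log D)$. Then
$$\sum_p(-t)^p[\Omega^p(\log D)]=\prod_i(1-tx_i)
=\sum_j(1-t)^jt^{r-j}\xi_j ,$$
where $\xi_j$ is the elementary symmetric function of degree $r-j$ in
the $1-x_i$. The class $\xi_j$ lies in step $r-j$ of the
$\gamma$-filtration, so it is represented by sheaves supported in
dimension $\le j$ (\cite{FL}, V.3). Resolving the supports, we see
that $m_j(\theta)$ is an integer combination, with coefficients
independent of $\theta$, of numbers $\chi(W,\LL_\theta)$. Here $W$
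runs over nonsingular projective varieties of dimension $\le j$
mapping to $\bar U$.

If $W$ is a point this number is $1$. If $W$ is a curve it is
$\chi(\OO_W)+\deg_W\LL_\theta$, which lies in $S_d$. If $W$ is a
surface, Riemann--Roch gives
$$\chi(W,\LL_\theta)-\chi(W,\LL_{-\theta})
=(\Delta-K_W)\cdot\LL_\theta-\tfrac12\Delta\cdot(\Delta-K_W).$$
The last term is a constant integer, so the difference lies in $S_d$.
Hence $\spc(K)\subset R$. The claim about germs follows from Theorem
\ref{DL}(1).
\end{proof}

\section{From Inner Jumping Numbers to Hypersurfaces}\label{inner}

We prove Theorem A. The plan is to build an abelian cover of a product
of copies of $B$ in which a few chosen characters contribute
prescribed monomials, while all other characters contribute only
integral or large exponents.

Let $\al_1,\dots,\al_r\in\QQ\cap(0,1)$, with repetitions allowed.
Choose a multiple $E$ of $4$ such that all $A_i=\al_iE$ are multiples
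of $4$. Let $\ti G=(\ZZ/E)^r$, with standard basis $e_1,\dots,e_r$.
For $u\in\ZZ^r$ define homomorphisms $\ti G\to\QQ/\ZZ$ by
$$\theta(g)=\sum\al_ig_i,\qquad \psi_u(g)=\frac1E\sum u_ig_i .$$
A {\it test} is a pair $(\psi_u,\pm\theta)$. An element $g$ {\it
passes} it if $\{\psi_u(g)\}\le\{\pm\theta(g)\}$, that is, if
$c\big(\psi_u(g),\pm\theta(g)-\psi_u(g)\big)=0$. The {\it basic tests}
are the pairs $(\psi_u,\theta)$ with $0\le u_i\le A_i$ for all $i$,
and the pairs $(\psi_u,-\theta)$ with $0\le u_i\le E-A_i$ for all $i$.

\begin{lemma}\label{tests}
An element $g\in\ti G$ with $\theta(g)\ne0$ passes all basic tests if
and only if it is one of $e_1,\dots,e_r$.
\end{lemma}

\begin{proof}
The $e_i$ pass by definition. Suppose that $g$ passes, and put
$b=E\{\theta(g)\}$. This is a multiple of $4$, so $4\le b\le E-4$. In
$\ZZ/E$ we have
\begin{align*}
\Sigma&=\Big\{\sum u_ig_i\ :\ 0\le u_i\le A_i\Big\}\subset[0,b],\\
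\Sigma'&=\Big\{-\sum u_ig_i\ :\ 0\le u_i\le E-A_i\Big\}\subset[b,E].
\end{align*}
In particular $\Sigma\cap\Sigma'\subset\{0,b\}$.

Suppose that $g_i$ is not a unit. Its order is at most $E/2$, hence at
most $A_i$ or at most $E-A_i$. In the first case $\Sigma$ contains all
multiples of $g_i$, so $-g_i$ and $-2g_i$ lie in $\Sigma\cap\Sigma'$.
In the second case the same holds for $g_i$ and $2g_i$. Either way
$2g_i=0$, and so $A_ig_i=0$. Since $b\ne0$, some $g_i$ is a unit.

Fix such an $i$. The $A_i+1$ residues $ug_i$, $0\le u\le A_i$, are
distinct and lie in $[0,b]$. The $E-A_i+1$ residues $-ug_i$,
$0\le u\le E-A_i$, are distinct and lie in $[b,E]$. Therefore $b=A_i$
and
$$\{0,g_i,\dots,A_ig_i\}=[0,b]=\Sigma .$$
Translation by $g_i$ thus moves only one point of $[0,b]$ out of
$[0,b]$. This interval and its complement each have at least three
points, so $g_i=\pm1$. As $g_i\in[0,b]$, we get $g_i=1$. For $j\ne i$
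we have $[0,b]+g_j\subset\Sigma=[0,b]$, which forces $g_j=0$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Necessity is the theorem of \cite{Sa93} and \cite{Bu}. For the
converse, use $\equiv$ to mean equality of the terms with non-integral
exponent less than $k$. Expand
\begin{equation}\label{target}
(1-t)^{-2}\sum n_\al t^\al\equiv\sum_{i=1}^r\eps_i\,t^{\al_i+j_i},
\end{equation}
with $\al_i\in(0,1)$, integers $j_i\ge0$, and $\eps_i=\pm1$. By the
hypothesis we can arrange that $\eps_i=1$ whenever $j_i=0$. We also
include two terms with the same $\al_i$, with $j_i=k$, and with
opposite signs. Define $\ti G$ and $\theta$ as above.

For $u=(A_i+1)e_i$, the test $(\psi_u,\theta)$ is failed by $e_i$ and
passed by the other basis elements. Make a list containing this test
$j_i$ times if $\eps_i=1$, and $j_i-1$ times if $\eps_i=-1$, for every
$i$. Add $k$ copies of every basic test. Let $N$ be the length of the
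list, and let $J(g)$ be the number of its entries which $g$ fails.
Then $J(e_i)$ is $j_i$ or $j_i-1$, according to the sign $\eps_i$. By
Lemma \ref{tests}, $J(g)\ge k$ for all other $g$ with $\theta(g)\ne0$.

To each entry $(\psi,\pm\theta)$ attach a copy of $B$, with exponents
$$\psi(g),\quad\pm\theta(g)-\psi(g),\quad\mp\theta(g)
\qquad\text{at }\ 0,\ \infty,\ 1 .$$
This defines a homomorphism $\ti G\to H^1(B^N,\QQ/\ZZ)$. It is
injective, because every coordinate of $g$ occurs as an exponent. By
(\ref{beta}),
\begin{equation}\label{Pg}
P_g=(-1)^Nt^{J(g)}\qquad\text{if }\theta(g)\ne0 .
\end{equation}

It remains to produce the signs. Let $G\subset\ti G$ be the subgroup
on which $\sum_{\eps_i=1}g_i$ is even. Thus $e_i\in G$ exactly when
$\eps_i=-1$. Put $\ti G_0=\ker\theta$ and $G_0=G\cap\ti G_0$. The
difference of the basis elements of the two added terms lies in
$\ti G_0\setminus G$. Hence $G_0$ has index two in $\ti G_0$, and
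$\ti G=G+\ti G_0$.

The elements of $G_0$ have exponent $0$ at the point $1$ of each
factor. So $U=Y_{G_0}$ is the inverse image of $B^N$ under a connected
\'etale cover of $\Gm^N$. Such a cover is again a torus. Therefore $U$
is the complement of a hypersurface in $\cA^N$. The cover $Y_G\to U$
is cyclic, generated by the transformation $T$ attached to $\theta$.
The double cover $Y_{\ti G_0}\to U$ is given by $v^2=a$ for a unit
$a$, and $Y_{\ti G}=Y_G\times_UY_{\ti G_0}$.

Let
$$V=\{y^2\ne az^2\}\subset U\times\cA^2,\qquad\ti V=V\times_UY_G .$$
Then $V$ is the complement of a hypersurface in $\cA^{N+2}$. The
complement of $\ti V$ in $Y_G\times\cA^2$ is the disjoint union of the
zero section and a copy of $Y_{\ti G}\times\Gm$. Hence
$$[\ti V]=(\lef-1)\big((\lef+1)[Y_G]-[Y_{\ti G}]\big).$$
By (\ref{sum}) and (\ref{Pg}),
\begin{align*}
(-1)^N\spc(\ti V)
&\equiv(1-t)\Big(\sum_{g\notin G}t^{\{\theta(g)\}+J(g)}
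-\sum_{g\in G}t^{\{\theta(g)\}+J(g)+1}\Big)\\
&\equiv(1-t)\sum_i\eps_i\,t^{\al_i+j_i}.
\end{align*}
Lemma \ref{germ} and (\ref{target}) now give a homogeneous $f$ with
$\Spc(f)\equiv\sum n_\al t^\al$.
\end{proof}

\section{Motivic Vanishing Cycles}\label{cones}

We solve the realization problem in the Grothendieck group. Fix an
integer $m\ge3$. Let $I_m\subset K$ be the subgroup generated by the
pairs $(Y,T)$ in which every orbit has at least $m$ points. It
contains $(\lef-1)K$: apply (\ref{torsor}) to $Y\times\Gm$, with $T$
acting on $\Gm$ by a primitive $m$-th root of unity.

\begin{theorem}\label{motivic}
Let $y\in K$. There exist $r\ge0$ and a weighted homogeneous
polynomial $f$ of multiplicity $m$ with $e(f)=\lef^ry$ if and only if
$y\in1+I_m$.
\end{theorem}

By a {\it cone} we mean a pair $(Z,g)$ as in Section \ref{spectrum}
such that all weights are at most $1/m$ and $Z$ is the zero set of
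weighted homogeneous quadratic forms. We allow $g=0$. The next lemma
is the familiar device of Lagrange multipliers, or dimensional
reduction (see \cite{BBS}).

\begin{lemma}\label{lagrange}
For every cone $(Z,g)$ there exist $r\ge0$ and a weighted homogeneous
$f$ of multiplicity $m$ with $e(f)=\lef^re(Z,g)$.
\end{lemma}

\begin{proof}
Let $Z\subset\cA^n$. After adding a variable whose square is an
equation, we may assume that $Z\ne\cA^n$. Let $q_1,\dots,q_r$ be the
products of the nonzero quadratic equations with all monomials of
degree $m-3$. They define $Z$ and have weight at most $(m-1)/m$. So
$$f=g+\sum_{i=1}^r u_iq_i$$
has weight one for suitable positive weights of the new variables
$u_i$. Since $g$ has order at least $m$, the multiplicity of $f$ is
$m$. Over $\cA^n\setminus Z$, both $\{f=0\}$ and $\{f=1\}$ are
equivariant affine bundles of rank $r-1$, and their classes cancel.
Over $Z$ we have $f=g$, and the $u_i$ are free.
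\end{proof}

\begin{lemma}\label{embed}
Let $Y$ be a nonempty affine variety on which $T$ generates a free
action of $\ZZ/d$, with $d\ge m$. There is a cone $(Z,g)$, with all
weights equal to $1/d$, such that $Z\cap\{g=1\}\cong Y$ equivariantly.
\end{lemma}

\begin{proof}
Let $A_j\subset\OO(Y)$ be the space of functions $a$ with
$a\circ T=e^{2\pi ij/d}a$. Since the action is free, $A_j=A_1^j$ for
$1\le j\le d$. Hence there is a finite-dimensional subspace
$W\subset A_1$ which generates $\OO(Y)$ and satisfies $1\in W^d$. It
gives a closed embedding $Y\subset W^*$ on which $T$ is the scalar
$e^{2\pi i/d}$, and a form $g$ of degree $d$ with $g|_Y=1$. Let $Z$ be
the closure of $\CC^*\cdot Y$. The map
$\CC^*\times\{g=1\}\to\{g\ne0\}$ is finite, so $\CC^*\cdot Y$ is
closed in $\{g\ne0\}$. It follows that $Z\cap\{g=1\}=Y$.

For $\nu\equiv1\pmod d$, the subspace $W^\nu\subset A_1$ contains $W$
and can be used in its place. This replaces $Z$ by its $\nu$-th
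Veronese image, which is the zero set of quadratic forms for large
$\nu$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{motivic}]
Let $f$ be weighted homogeneous of multiplicity $m$. Stratify
$\{f=0\}\setminus\{0\}$ by the set of nonzero coordinates. Each
stratum is a $\Gm$-torsor, so $[\{f=0\}]\in1+I_m$ by (\ref{torsor}).
For $0<j<m$, the coordinates fixed by $T^j$ have weight at least
$1/j$. So the restriction of $f$ to the fixed space has degree at most
$j$, and it vanishes. Hence $[\{f=1\}]\in I_m$. Since
$\lef^ry-y\in I_m$, the condition is necessary.

Let $\TT\subset K$ be the set of all $e(Z,g)-1$ with $(Z,g)$ a cone.
By Lemma \ref{lagrange} it is enough to show that $I_m\subset\TT$.
Unless stated otherwise, new coordinates have weight $1/m$.

{\it Step 1. $\TT$ is closed under addition.} Given cones $(Z,g)$ and
$(Z',g')$, take $(Z\times0)\cup(0\times Z')$ with the function $g+g'$.
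The additional equations $x_ix'_j$ are quadratic. The class of this
cone is $e(Z,g)+e(Z',g')-1$.

{\it Step 2. $\TT$ contains $0$ and $\pm(\lef-1)$, and
$\lef\TT\subset\TT$.} A point and a line with $g=0$ give $0$ and
$\lef-1$. Let $Z_j\subset\cA^j$ be the union of the coordinate axes,
and let $s_j$ be the sum of the coordinates. On $Z_2\times Z_3$ take
$g=s_2^{m-1}s_3$. Its zero fiber is a union of five axes, and its
fiber over $1$ consists of six copies of $\Gm$. This gives
$-(\lef-1)\in\TT$. Replacing $Z$ by $Z\times\cA^1$ turns $y\in\TT$
into $\lef y+(\lef-1)$. By Step 1, $\lef y\in\TT$.

{\it Step 3. $\TT$ contains $(\lef-1)K_0(\mathrm{Var})$.} It suffices
to show that $\pm(\lef-1)[X]\in\TT$ for projective $X$. Embed $X$ as
the zero set of quadrics, and let $C$ be its affine cone. The pair
$(C,0)$ gives $(\lef-1)[X]$. Let $\ell$ be a general linear form and
$X'=X\cap\{\ell=0\}$. On $C\times Z_2$ take $g=\ell^{m-1}s_2$. Over
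$\ell\ne0$, the fibers over $0$ and $1$ consist of one and two copies
of $C\cap\{\ell\ne0\}$ respectively. Therefore
\begin{align*}
e(C\times Z_2,g)-1
&=-(\lef-1)[X\setminus X']+\big(1+(\lef-1)[X']\big)(2\lef-1)-1\\
&=-(\lef-1)[X]+2(\lef-1)+2\lef(\lef-1)[X'].
\end{align*}
By Step 2 and induction on $\dim X$, the negatives of the last two
terms are in $\TT$. So is $-(\lef-1)[X]$.

{\it Step 4.} The group $I_m$ is generated by varieties $Y$ with a
free action of $\ZZ/d$, $d\ge m$. If $Y$ is affine, Lemma \ref{embed}
gives $(\lef-1)[X]-[Y]\in\TT$, where $X$ is the projectivization of
$Z\cap\{g=0\}$. By Step 3, $-[Y]\in\TT$. By stratification this holds
for all such $Y$. Finally, $Y$ is a closed subvariety of the
associated $\Gm$-torsor $Y'=(Y\times\Gm)/(\ZZ/d)$ over $Y/T$, on which
$\ZZ/d$ acts freely through $\Gm$. Thus
$$[Y]=(\lef-1)[Y/T]-[Y'\setminus Y]$$
also lies in $\TT$.
\end{proof}

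\section{From Stickelberger Relations to Hodge Spectrum}\label{main}

We now prove Theorem B, assuming Lemmas \ref{carries} and
\ref{delta}. The first step is to identify the image of $\spc$.

\begin{proposition}\label{image}
$R=\bigcup_{k\ge0}t^{-k}\spc(K)$.
\end{proposition}

\begin{proof}
The right side $R'$ is a $\ZZ[t,t^{-1}]$-module, and $R'\subset R$ by
Proposition \ref{nec}.

Let $G$ be a finite abelian group. Let $\mathcal A(G)$ be the
$\ZZ[t]$-algebra of functions $G\to\ZZ[t]$ generated by the indicator
functions of subgroups and by the functions $\beta(a(g),b(g))$, where
$a,b:G\to\QQ/\ZZ$ are homomorphisms. Apply (\ref{sum}) to subgroups of
$G$ and products of copies of $B$. For every homomorphism
$\theta:G\to\QQ/\ZZ$ we obtain
\begin{equation}\label{alg}
\sum_{g\in G}t^{\{\theta(g)\}}\Phi(g)\in R'
\qquad\text{for all }\Phi\in\mathcal A(G).
\end{equation}
By (\ref{beta}), $\mathcal A(G)$ contains $(t-1)c(a(g),b(g))$. By
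M\"obius inversion it contains the indicator function of
$a^{-1}(X_d)$. Extend each $\varphi\in S_d$ by zero to $\QQ/\ZZ$. By
Lemma \ref{carries}, $(t-1)\varphi(a(g))$ belongs to $\mathcal A(G)$.

Fix $d\ge3$. For a function $\varphi$ on $X_d$ write
$\langle\varphi\rangle=\sum_{\theta\in X_d}\varphi(\theta)t^{\{\theta\}}$.
Taking $G=\frac1d\ZZ/\ZZ$, we find that
\begin{equation}\label{easy}
\langle1\rangle,\quad(t-1)\langle\varphi\rangle,\quad
(t-1)^2\langle\varphi\varphi'\rangle\ \in R'
\qquad\text{for }\varphi,\varphi'\in S_d .
\end{equation}
The function $s(\theta)=c(\theta,\theta)$ lies in $S_d$, takes the
values $0$ and $1$, and satisfies $s(\theta)+s(-\theta)=1$ on $X_d$.

We claim that for every $\theta_0\in X_d$,
\begin{equation}\label{hard}
(t-1)^2\big(t^{\{\theta_0\}}+t^{\{-\theta_0\}}\big)\in R',
\qquad(t-1)^3t^{\{\theta_0\}}\in R'.
\end{equation}
Let $\ell$ be a prime, and take $d'$, $\varphi$ and $N$ from Lemma
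\ref{delta}. Let $G=\frac1d\ZZ/\ZZ\times\frac1{d'}\ZZ/\ZZ$, with
coordinates $(\theta,\eta)$. Apply (\ref{alg}) to the function equal
to $(t-1)^2\varphi(\eta)c(\theta,\eta)$ for $\theta\in X_d$ and to
zero elsewhere. This gives $N$ times the first element of
(\ref{hard}). Multiplying the function by $(t-1)s(\theta)$ or by
$(t-1)s(-\theta)$ gives $N$ times the second. Since $N$ is prime to
$\ell$ and $\ell$ is arbitrary, the claim follows.

Now let $P\in R$. Its terms with exponent in $\frac12\ZZ$ lie in $R'$,
because a point and an orbit of two points give $1$ and $1+t^{1/2}$.
Consider the terms with exponent in $X_d$ modulo $\ZZ$. By the second
part of (\ref{hard}), their sum is congruent modulo $R'$ to
$$\langle m_0\rangle+(t-1)\langle m_1\rangle+(t-1)^2\langle m_2\rangle .$$
The first two summands lie in $R'$ by (\ref{easy}). The function
$\varphi(\theta)=m_2(\theta)-m_2(-\theta)$ is odd and lies in $S_d$.
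Since $s(\theta)+s(-\theta)=1$, the function $m_2-s\varphi$ is even.
So $(t-1)^2\langle m_2-s\varphi\rangle\in R'$ by (\ref{hard}), and
$(t-1)^2\langle s\varphi\rangle\in R'$ by (\ref{easy}).
\end{proof}

\begin{proof}[Proof of Theorem B]
Clearly (2) implies (1). Assume (1), say $t^kP=\Spc(f)$ with $f$ in
$n$ variables. Condition (b) holds by Proposition \ref{nec}. By the
definition of the spectrum,
\begin{equation}\label{trace}
\tau_j(P)=(-1)^{n-1}(\Lambda_j-1).
\end{equation}
Since $P\ne0$, the germ is singular. By Theorem \ref{DL}(2),
$\Lambda_1=0$ and $\Lambda_2$ is the Euler characteristic of
$\{f_2=1\}$, where $f_2$ is the quadratic part of $f$. This set is
empty or homotopy equivalent to a sphere. So $\Lambda_2\in\{0,2\}$,
and (a) holds.

Assume (3). A dummy variable multiplies a spectrum by $-t$, and two
squares multiply it by $t$. Hence it suffices to realize $\pm t^kP$ by
a weighted homogeneous polynomial for one sign and one $k\in\ZZ$. By
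Theorem \ref{motivic} and Proposition \ref{wh}, this is possible
whenever $P\in1+\spc(I_3)$. Separating the points fixed by $T^2$, we
also see that
\begin{equation}\label{split}
\spc(K)=\spc(I_3)+\ZZ[t^{1/2}].
\end{equation}

Suppose first that $\tau_1(P)=\tau_2(P)$. Changing the sign of $P$, we
may assume that both traces are $1$. By Proposition \ref{image} and
(\ref{split}), after multiplying $P$ by a power of $t$ we have
$$P=\spc(y)+A(t)+t^{1/2}A'(t),\qquad y\in I_3,\quad A,A'\in\ZZ[t].$$
An automorphism of finite order without fixed points has Lefschetz
number zero on $H^*_c$. So $\tau_1$ and $\tau_2$ vanish on
$\spc(I_3)$, and $A(1)-A'(1)=A(1)+A'(1)=1$. Thus $A-1$ and $A'$ are
divisible by $t-1$. Since $(\lef-1)K\subset I_3$, we get
$P\in1+\spc(I_3)$, as required.

Suppose now that $\tau_1(P)=-\tau_2(P)$. We check that
$t^{1/2}R\subset R$. For $y\in I_3$ there is an $f$ with
$\Spc(f)=\pm t^r(1+\spc(y))$. Proposition \ref{nec} applied to $f+z^2$
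gives $t^{1/2}(1+\spc(y))\in R$. As $R$ contains $\ZZ[t^{1/2}]$, the
inclusion follows from (\ref{split}) and Proposition \ref{image}.
Hence $t^{-1/2}P$ lies in $R$, and its first two traces both equal
$\tau_2(P)$. Realize it by the first case, and add one square.
\end{proof}

\begin{proof}[Proof of the Corollary]
Part (1) is Theorem A with $k=1$, combined with the theorem of
\cite{Bu}. In (2), the polynomial $1+(t-1)^3Q$ has the same traces and
the same moments $m_0,m_1,m_2$ as $1$. For (3), Dirichlet's class
number formula gives
$$\sum_{j=1}^{p-1}\Big(\frac jp\Big)\Big\{\frac{aj}p\Big\}
=-\Big(\frac ap\Big)h .$$
Hence $h$ divides $\sum_j\big(\frac jp\big)\varphi(j/p)$ for every
$\varphi\in S_p$. Take $\varphi=m_1$, which lies in $S_p$ by
Proposition \ref{nec}.
\end{proof}

The factor $t^k$ in Theorem B cannot be traded for nonnegativity on
$(0,1]$. The polynomial
$$P=2t+t^{4/3}+t^{5/3}+t^{1/5}(1-t)^3$$
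satisfies (a) and (b), and its only term with exponent at most $1$ is
$t^{1/5}$. Suppose that $P=\Spc(f)$. Since $\tau_3(P)\ne\tau_1(P)$,
(\ref{trace}) gives $\Lambda_3\ne0$. By Theorem \ref{DL}(2), $f$ has
multiplicity at most $3$, so its log canonical threshold is at least
$1/3$. By \cite{Bu}, this contradicts $n_{1/5}(f)=1$.

\section{Stickelberger Functions}\label{stick}

This section supplies the two lemmas used in Proposition \ref{image}.

\begin{lemma}\label{carries}
Every $\varphi\in S_d$ is an integer combination of the functions
$c(j\theta,\theta)$, $j\ge1$.
\end{lemma}

\begin{proof}
For $a\ge1$ we have
$\{a\theta\}=a\{\theta\}-\sum_{j=1}^{a-1}c(j\theta,\theta)$. So,
modulo such combinations, $\varphi$ equals $b\{\theta\}$ for an
integer $b$. Since $\varphi$ is integer-valued, $d$ divides $b$. The
case $a=d$ shows that $d\{\theta\}$ is itself such a combination.
\end{proof}

For a nontrivial Dirichlet character $\psi$ modulo a prime power $d'$,
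the generalized Bernoulli number is
$B_{1,\psi}=\frac1{d'}\sum_{x=1}^{d'}x\psi(x)$. It depends only on the
associated primitive character.

\begin{theorem}[Washington \cite{Wa}; see also \cite{Si87}]\label{wash}
Let $\ell$ and $q$ be distinct primes. For all but finitely many odd
primitive Dirichlet characters $\psi$ of $q$-power conductor,
$\frac12B_{1,\psi}$ is a unit at every prime above $\ell$.
\end{theorem}

\begin{lemma}\label{delta}
Let $d\ge3$, let $\theta_0\in X_d$, and let $\ell$ be a prime. There
exist $d'\ge3$, $\varphi\in S_{d'}$, and an integer $N$ prime to
$\ell$, such that for all $\theta\in X_d$,
$$\sum_{\eta\in X_{d'}}\varphi(\eta)\,c(\theta,\eta)=
\begin{cases}N&\text{if }\theta=\pm\theta_0,\\0&\text{otherwise.}\end{cases}$$
\end{lemma}

\begin{proof}
Choose $q\in\{2,3\}$ different from $\ell$. Choose $\nu\ge2$ such that
all exceptional characters in Theorem \ref{wash} have conductor
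dividing $q^\nu$. For a large power $d'$ of $q$ there are integers
$0<j<j'<d'$, both congruent to $1$ modulo $q^\nu$, with
$$\{\theta_0\}-\frac1d<\frac j{d'}<\{\theta_0\}<\frac{j'}{d'}
<\{\theta_0\}+\frac1d .$$
We have $(\ZZ/d')^*=\{\pm1\}\times\Gamma$, where $\Gamma$ consists of
the residues congruent to $1$ modulo $4$ if $q=2$, and modulo $3$ if
$q=3$. The group $\Gamma$ has $q$-power order and contains $j$ and
$j'$. Its characters correspond bijectively to the odd Dirichlet
characters $\psi$ modulo $d'$. The function
$b(x)=\{x/d'\}-\frac12$ is odd on $(\ZZ/d')^*$, so
$$\sum_{x\in\Gamma}b(x)\psi(x)=\tfrac12B_{1,\psi}.$$

For $a\in\Gamma$ define
$$u_a=\frac1{|\Gamma|}\sum_\psi\psi(a)\,
\frac{\psi(j')-\psi(j)}{\frac12B_{1,\psi}},$$
the sum being over the odd $\psi$ of conductor greater than $q^\nu$.
These numbers are Galois invariant, hence rational. They are
$\ell$-integral by Theorem \ref{wash}. Their sum is zero, because the
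trivial character of $\Gamma$ is among those omitted. Every omitted
character satisfies $\psi(j)=\psi(j')$. Fourier inversion on $\Gamma$
therefore gives
$$\sum_{a\in\Gamma}u_a\,b(ax)=\delta_{j'}(x)-\delta_j(x),
\qquad x\in\Gamma,$$
where $\delta_j$ is the indicator function of $j$. Let $N$ be a common
denominator of the $u_a$ which is prime to $\ell$, and put
$\varphi(\eta)=\sum_aNu_a\{a\eta\}$. Since $b$ is odd and
$\sum u_a=0$,
$$\varphi(x/d')=N\big(\delta_{j'}-\delta_j-\delta_{-j'}+\delta_{-j}\big)(x)$$
for all $x\in(\ZZ/d')^*$. In particular $\varphi$ is integer-valued,
so $\varphi\in S_{d'}$.

For $\eta\ne0$, we have $c(\theta,\eta)=1$ exactly when
$\{\theta\}\ge\{-\eta\}$. Hence $\sum_\eta\varphi(\eta)c(\theta,\eta)$
is $N$ times the sum of the indicator functions of the intervals
$$\Big[\frac j{d'},\frac{j'}{d'}\Big)\qquad\text{and}\qquad
\Big[1-\frac{j'}{d'},1-\frac j{d'}\Big),$$
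evaluated at $\{\theta\}$. The only points of $\frac1d\ZZ$ in these
intervals are $\{\theta_0\}$ and $\{-\theta_0\}$ respectively, and
they are distinct because $d\ge3$.
\end{proof}

\begin{thebibliography}{DL02}

\bibitem[AC]{AC} N. A'Campo, Le nombre de Lefschetz d'une monodromie,
Indag. Math. 35 (1973), 113--118.

\bibitem[BKL]{BKL} E. Becerra, L. Katzarkov, E. Lupercio, The geometry
of spectral variance, arXiv:2612.15244.

\bibitem[BBS]{BBS} K. Behrend, J. Bryan, B. Szendr\H{o}i, Motivic
degree zero Donaldson--Thomas invariants, Invent. Math. 192 (2013),
111--160.

\bibitem[Bu]{Bu} N. Budur, On Hodge spectrum and multiplier ideals,
Math. Ann. 327 (2003), 257--270.

\bibitem[BS]{BS} N. Budur, M. Saito, Jumping coefficients and spectrum
of a hyperplane arrangement, Math. Ann. 347 (2010), 545--579.

\bibitem[DL98]{DL98} J. Denef, F. Loeser, Motivic Igusa zeta
functions, J. Algebraic Geom. 7 (1998), 505--537.

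\bibitem[DL99]{DL99} J. Denef, F. Loeser, Motivic exponential
integrals and a motivic Thom--Sebastiani theorem, Duke Math. J. 99
(1999), 285--309.

\bibitem[DL01]{DL01} J. Denef, F. Loeser, Geometry on arc spaces of
algebraic varieties, Progr. Math. 201, Birkh\"auser, 2001, 327--348.

\bibitem[DL02]{DL02} J. Denef, F. Loeser, Lefschetz numbers of
iterates of the monodromy and truncated arcs, Topology 41 (2002),
1031--1040.

\bibitem[EF]{EF} D. Eriksson, G. Freixas i Montplet, Spectrum of
singularities,
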